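\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\begin{document}

\title{\textbf{On the Domains of Existence of Solutions\\
of the Calogero Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far solutions of the Calogero equation can be continued
meromorphically. First, at any fixed time, every component of the Riemann
domain of every solution is covered by a product of two Riemann surfaces, one
over the $x$-plane and one over the $y$-plane. This proves Sakovich's
conjecture that the equation has the Painlev\'{e} property, and it also
excludes non-characteristic natural boundaries. Second, we prove a converse. A
domain in $\CC^3$ with connected and simply connected time sections is the
exact domain of existence of a meromorphic solution if and only if it is
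pseudoconvex and each section is a product of two plane domains.
\end{abstract}

\section{Introduction}

The Painlev\'{e} test for a nonlinear PDE \cite{WTC} decides whether the
equation admits sufficiently many formal Laurent series. The Painlev\'{e}
property, as formulated by Ward \cite{War}, concerns actual solutions: none of
them may branch around a non-characteristic hypersurface. The test cannot prove
this property, because it sees neither essential singularities nor natural
boundaries. The property, in turn, leaves open a more basic question: on which
domains do the solutions exist?

Sakovich \cite{Sak} examined Ward's definition by means of the Calogero
equation \cite{C75,CD},
\begin{equation}
u_{xxxy}-2u_{y}u_{xx}-4u_{x}u_{xy}+u_{xt}=0 , \label{cal}
\end{equation}
for which a hypersurface $\phi=0$ is characteristic where $\phi_x\phi_y=0$. He
showed that (\ref{cal}) passes the test and that it has multi-valued formal
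expansions at characteristic hypersurfaces. He also noted that the breaking
solitons of Bogoyavlenskii \cite{Bog} branch at such hypersurfaces only. The
single-valuedness of all solutions around all non-characteristic hypersurfaces
was left in \cite{Sak} as a conjecture.

The closest results known to us are the following. Ward \cite{War} used the
twistor construction to treat self-dual gauge fields near a non-characteristic
complex hypersurface, and (\ref{cal}) is a reduction of the self-duality
equations \cite{Sch}. Domrin \cite{Dom} proved that local holomorphic solutions
of the KdV equation, and of other two-dimensional soliton equations of
parabolic type, are meromorphic in the whole plane of the spatial variable. His
conclusion fails for (\ref{cal}), which is satisfied by every function of $x$
and by every function of $y,t$. For linear PDEs, the relation between
characteristics and domains of holomorphy goes back to Kiselman \cite{Kis} and
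Zerner \cite{Zer}. We know of no description of the domains of existence for
(\ref{cal}).

In Section \ref{s2}, we prove that the domain of existence of any solution of
(\ref{cal}) has a global product structure at each fixed time. No assumption is
made on the solution or on its singular set. The conjecture of \cite{Sak} is a
local consequence of this, and the same argument contains Domrin's theorem for
the KdV equation.

In Section \ref{s3}, we construct solutions with prescribed domains of
existence. Combined with Section \ref{s2}, this solves the Levi problem for
(\ref{cal}), that is, characterizes its domains of existence, among all domains
in $\CC^3$ with connected and simply connected time sections.

In Section \ref{s4}, we sum up and say what remains open.

\section{Characteristic Lines and the Painlev\'{e} Property \label{s2}}

Let $u$ be a germ of a meromorphic function. All germs obtained from $u$ by
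meromorphic continuation along paths form an unramified Riemann domain, which
we call the \emph{domain of existence} of $u$. Poles and points of
indeterminacy, which make up the \emph{polar set}, are interior points of this
domain. If $u$ solves (\ref{cal}), so do all its continuations. A \emph{slice}
is a connected component of a set $t=\text{constant}$ in the domain of
existence. What can a slice look like? The answer is as follows.

\begin{theorem}\label{t1}
Let $\Sigma$ be a slice of a solution of (\ref{cal}), and let $P\in\Sigma$. Let
$X$ and $Y$ be the connected components, containing $P$, of the subsets
$y=y(P)$ and $x=x(P)$ of $\Sigma$. Then
\begin{equation}
\Sigma\cong(X\times Y)/\Gamma \label{prod}
\end{equation}
as Riemann domains over $\CC^2$. Here $\Gamma$ is a group which acts freely on
each of $X$ and $Y$ by automorphisms over $\CC$, and diagonally on the product.
In particular, a one-sheeted slice is a product of two plane domains.
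\end{theorem}

We will reconstruct a solution from its values on two characteristic planes by
a Birkhoff factorization. The idea is that of Krichever's d'Alembert formula
for the sine-Gordon equation \cite{Kri}. Factorization has been used to produce
solutions of (\ref{cal}) and of related equations in \cite{Szm,KIT}.

We write the Lax pair in the gauge of Mason and Sparling \cite{MS}. Let
$\alpha$ be a constant parameter, $\varepsilon=1/(4\alpha)$, and
$D=\partial_t-4\alpha\partial_y$, so that $D(t+\varepsilon y)=0$. Consider the
system
\begin{gather}
\Psi_x=(U-\alpha E)\Psi , \qquad D\Psi=V\Psi , \label{lax}\\
U=U[u]=\begin{pmatrix}s&1\\ r&-s\end{pmatrix} , \quad
E=\begin{pmatrix}0&0\\ 1&0\end{pmatrix} , \quad
s=\tfrac12u , \quad r=s_x-s^2 , \label{U}
\end{gather}
where $V$ is traceless and independent of $\alpha$. The compatibility
conditions are
\begin{equation}
4U_y+[E,V]=0 , \qquad U_t-V_x+[U,V]=0 . \label{zc}
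\end{equation}
The first condition and the diagonal of the second one give
\begin{equation}
V_{12}=4s_y , \qquad V_{11}=-2r_y , \qquad V_{21}=4rs_y-2r_{xy}-s_t .
\label{V}
\end{equation}
The $(1,2)$ entry of the second condition is then an identity. Its $(2,1)$
entry, $r_t-(V_{21})_x+2rV_{11}-2sV_{21}$, equals
$2s_{xxxy}-8s_ys_{xx}-16s_xs_{xy}+2s_{xt}$, which is the left-hand side of
(\ref{cal}). Thus (\ref{zc}) is equivalent to (\ref{cal}) together with
(\ref{V}).

Let $Z$ be a connected complex manifold. Suppose that $M(z,\alpha)\in
SL_2(\CC)$ is holomorphic for $z\in Z$ and all sufficiently large finite
$\alpha$, the bound on $|\alpha|$ being locally uniform in $z$. We call $M$
\emph{factorizable} at $z$ if, for large $\alpha$,
\begin{equation}
M=M_-^{-1}M_+ , \qquad M_-=I+m\alpha^{-1}+O(\alpha^{-2}) , \label{bir}
\end{equation}
where $M_+$ is entire in $\alpha$, $M_-$ is holomorphic at $\alpha=\infty$, and
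$\det M_\pm=1$. The factors are unique by Liouville's theorem. The next lemma
is the usual source of meromorphy in soliton theory, cf.\ \cite{SW,Dom}; we
include its proof.

\begin{lemma}\label{l1}
If $M$ is factorizable at one point, then it is factorizable outside a proper
analytic subset of $Z$. The factors are holomorphic in $z$ there, and $m$ is
meromorphic on $Z$.
\end{lemma}

\begin{proof}
We work near a point $z_0\in Z$, on a large circle $|\alpha|=\text{constant}$.
Let $\Pi$ be the projection of square integrable matrix functions onto the
space $H$ of series in negative powers of $\alpha$. The Toeplitz operator
$\mathcal{T}_zN=\Pi(NM)$ on $H$ is holomorphic in $z$. Since $\det M=1$, it is
Fredholm of index zero \cite{CG}.

If (\ref{bir}) holds, then $M_-=M_+M^{-1}$ is holomorphic on and outside the
circle, and $N\mapsto\Pi(NM_+^{-1})M_-$ is inverse to $\mathcal{T}_z$.
Conversely, if $\mathcal{T}_z$ is invertible, put
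$M_-=I-\mathcal{T}_z^{-1}\Pi M$. Then $M_+=M_-M$ is holomorphic for finite
$\alpha$ outside the circle and contains no negative powers, so it is entire.
By Liouville's theorem, $\det M_+=\det M_-=1$. Hence $M$ is factorizable
exactly where $\mathcal{T}_z$ is invertible.

Choose an operator $Q$ of finite rank such that $\mathcal{T}_{z_0}+Q$ is
invertible. Near $z_0$ we have
$\mathcal{T}_z=[I-Q(\mathcal{T}_z+Q)^{-1}](\mathcal{T}_z+Q)$. Let $\tau(z)$ be
the determinant of the first factor on the range of $Q$. Then $\mathcal{T}_z$
is invertible if and only if $\tau(z)\neq0$, and $\tau\mathcal{T}_z^{-1}$ is
holomorphic by Cramer's rule. So the non-factorizable points form an analytic
set. This set is not the whole of the connected manifold $Z$, hence no $\tau$
vanishes identically, and the lemma follows.
\end{proof}

Now take any holomorphic function $a(x,t)$ and any traceless holomorphic matrix
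$V_0(y,t)$, and put $U_0=U[a]$. Let $T(x,t,\alpha)$ and $G(y,t,\alpha)$ be
holomorphic matrices of determinant $1$ such that
\begin{equation}
T_x=(U_0-\alpha E)T , \qquad DG=V_0G . \label{TG}
\end{equation}
We require $T$ to be entire in $\alpha$, and $G$ to be holomorphic at
$\alpha=\infty$ and equal to $I$ there. For large $\alpha$, define
\begin{equation}
M(x,y,t,\alpha)=T(x,t+\varepsilon y,\alpha)\,G(y,t,\alpha)^{-1} . \label{M}
\end{equation}
The shift $\varepsilon y$ tends to zero as $\alpha\to\infty$. For this reason,
data given on an arbitrarily small disc in $t$ suffice to define $M$ for
arbitrarily distant $x$ and $y$.

\begin{lemma}\label{l2}
Wherever the matrix (\ref{M}) is factorizable, the function
\begin{equation}
u=a-2m_{12} \label{sol}
\end{equation}
solves (\ref{cal}), and $(M_+)_x=(U[u]-\alpha E)M_+$.
\end{lemma}

\begin{proof}
From $M_+=M_-M$ and (\ref{TG}) we get
\begin{gather}
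(M_+)_xM_+^{-1}=(M_-)_xM_-^{-1}
+M_-[U_0(x,t+\varepsilon y)-\alpha E]M_-^{-1} , \label{dx}\\
(DM_++M_+V_0)M_+^{-1}=(DM_-)M_-^{-1} . \label{dt}
\end{gather}
The left-hand sides are entire in $\alpha$. Expanding the right-hand sides at
infinity and using Liouville's theorem, we see that (\ref{dx}) equals
$U-\alpha E$ with $U=U_0+[E,m]$, and that (\ref{dt}) equals the traceless
matrix $V=-4m_y$. The matrix $U$ has the shape shown in (\ref{U}), with
\[
s=s_0-m_{12} , \qquad r=r_0+m_{11}-m_{22} ,
\]
where $s_0,r_0$ are the entries of $U_0$. Multiply (\ref{dx}) by $M_-$ on the
right and take the $(1,2)$ entry at the order $\alpha^{-1}$. This gives
\[
(m_{12})_x=(s+s_0)m_{12}-(m_{11}-m_{22}) ,
\]
that is, $r-s_x+s^2=r_0-(s_0)_x+s_0^2=0$. Thus $U=U[u]$. The invertible matrix
$\Psi=M_+G=M_-T(x,t+\varepsilon y,\alpha)$ satisfies both equations
(\ref{lax}) for all large $\alpha$, so (\ref{zc}) holds.
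\end{proof}

We will use two extension theorems of E.~E.~Levi \cite{Siu}. By the first, a
function meromorphic on
\[
(\{\rho<|\zeta|<1\}\times Z)\cup(\{|\zeta|<1\}\times Z') ,
\]
where $\rho<1$ and $Z'$ is a non-empty open subset of a domain $Z$, continues
meromorphically to $\{|\zeta|<1\}\times Z$. By the second, meromorphic
functions continue across analytic sets of codimension at least two.

\begin{lemma}\label{l3}
Let $\Delta_x,\Delta_y,\Delta_t$ be discs, and let $\omega_x\subset\Delta_x$
and $\omega_y\subset\Delta_y$ be non-empty convex open sets. Every solution of
(\ref{cal}) meromorphic on the cross
\begin{equation}
[(\Delta_x\times\omega_y)\cup(\omega_x\times\Delta_y)]\times\Delta_t
\label{cross}
\end{equation}
continues meromorphically to $\Delta_x\times\Delta_y\times\Delta_t$.
\end{lemma}

\begin{proof}
Call $t_0$ exceptional if $\omega_x\times\omega_y\times\{t_0\}$ lies in the
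polar set of $u$. Such values do not accumulate in $\Delta_t$. Let $t_0$ be
non-exceptional. After a shift of $x$ and $y$, the function $u$ is holomorphic
at the point $(0,0,t_0)\in\omega_x\times\omega_y\times\Delta_t$.

The polar set meets the $x$-line and the $y$-line through this point in
discrete sets. Take smaller concentric discs $\Delta_x'$ and $\Delta_y'$ which
contain $0$ and have no points of these sets on their boundaries. Remove from
them small disjoint closed discs around the finitely many polar points, and
call the resulting domains $W_x\ni0$ and $W_y\ni0$. By compactness, $u$ is
holomorphic on $[(W_x\times e)\cup(e\times W_y)]\times e_t$ for sufficiently
small discs $e\ni0$ and $e_t\ni t_0$.

Put $a=u|_{y=0}$ and $V_0=V|_{x=0}$, with $V$ given by (\ref{V}). Solve
(\ref{TG}) with $T=I$ at $x=0$ and $G=I$ at $y=0$. The matrix $T$ is
holomorphic on $\widetilde W_x\times e_t\times\CC$, where the tilde denotes the
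universal covering. In the variables $y$ and $\theta=t+\varepsilon y$, the
equation for $G$ is the linear ODE
\begin{equation}
\frac{dG}{dy}=-\varepsilon V_0(y,\theta-\varepsilon y)\,G . \label{ode}
\end{equation}
Hence, on every relatively compact part of $\widetilde W_y\times e_t$, the
matrix $G$ is holomorphic for small $\varepsilon$ and equals $I$ at
$\varepsilon=0$. So (\ref{M}) is defined on
$Z=\widetilde W_x\times\widetilde W_y\times e_t$.

Near the base point and for large $\alpha$, the compatible system (\ref{lax})
has a solution $\Psi$ equal to $I$ at $x=y=0$. We compute it in two ways.
Integrating first in $x$ and then along $\theta=\text{constant}$, we get
$\Psi=KT(x,t+\varepsilon y,\alpha)$. Here $K$ solves (\ref{ode}) with $V$ in
place of $V_0$ and with $K=I$ at $y=0$, so it is holomorphic at $\alpha=\infty$
and equals $I$ there. Integrating in the opposite order, we get $\Psi=LG$. Here
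$L_x=(U[u]-\alpha E)L$ and $L=I$ at $x=0$, so $L$ is entire in $\alpha$ for
fixed $x,y,t$. Therefore $M=K^{-1}L$ is the factorization (\ref{bir}). By
Lemmas \ref{l1} and \ref{l2}, the function (\ref{sol}) is meromorphic on $Z$
and coincides with the given solution near the base point.

It then coincides with the pull-back of $u$ on
$\widetilde W_x\times e\times e_t$. So it is invariant under the deck
transformations of $\widetilde W_x$ on this open set, and hence everywhere. The
same is true for $\widetilde W_y$. We have continued $u$ to
$W_x\times W_y\times e_t$.

Since $u$ is meromorphic on $\Delta_x\times e\times e_t$, Levi's first theorem
fills the holes of $W_x$. Since $u$ is meromorphic on
$e\times\Delta_y\times e_t$, it then fills the holes of $W_y$. This continues
$u$ to $\Delta_x'\times\Delta_y'\times e_t$. If two polydiscs obtained in this
way intersect, their intersection is connected and meets
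$\omega_x\times\omega_y\times\Delta_t$, so the two continuations agree. These
polydiscs cover all points of $\Delta_x\times\Delta_y\times\Delta_t$ with
non-exceptional $t$. Levi's first theorem, applied in the variable $t$ with
$Z'=\omega_x\times\omega_y$, removes the exceptional values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We argue with rectangles of paths, as in decomposition theorems of de Rham type
\cite{BH}. Take paths $\gamma_x$ in $X$ from $P$ to $p$ and $\gamma_y$ in $Y$
from $P$ to $q$. Cover their projections by chains of small discs
$\Delta_x^1,\ldots,\Delta_x^k$ and $\Delta_y^1,\ldots,\Delta_y^l$. If the discs
$\Delta_x^0,\Delta_y^0,\Delta_t$ around the coordinates of $P$ are small
enough, the continuations along the two paths are given by meromorphic
solutions $u_{ij}$ on $\Delta_x^i\times\Delta_y^j\times\Delta_t$, where $i=0$
or $j=0$.

We define the remaining $u_{ij}$ by induction on $i+j$. Put
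$\omega_x=\Delta_x^{i-1}\cap\Delta_x^i$ and
$\omega_y=\Delta_y^{j-1}\cap\Delta_y^j$. Both $u_{i,j-1}$ and $u_{i-1,j}$ equal
$u_{i-1,j-1}$ on $\omega_x\times\omega_y\times\Delta_t$. They therefore define
a solution on a cross, and Lemma \ref{l3} gives $u_{ij}$. Consequently, the
whole rectangle spanned by the projections of $\gamma_x$ and $\gamma_y$ lifts
to $\Sigma$.

The corner opposite to $P$ is the continuation of the germ $p$ along the
projection of $\gamma_y$. It is also the continuation of $q$ along the
projection of $\gamma_x$. Hence it depends on $p$ and $q$ only, and we denote
it by $F(p,q)$. The map $F:X\times Y\to\Sigma$ is continuous and preserves the
coordinates $x,y$.

Call the components of the sets $y=\text{constant}$ and $x=\text{constant}$ in
$\Sigma$ horizontal and vertical leaves. The map $F(\cdot,q)$ is an isomorphism
of $X$ onto the horizontal leaf through $q$: its inverse is given by the same
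construction, started at $q$ with $\gamma_y$ reversed. Likewise, $F(p,\cdot)$
is an isomorphism of $Y$ onto the vertical leaf through $p$.

Let $W\subset\Sigma$ be a one-sheeted bidisc containing a point $F(p,q)$. The
horizontal and vertical discs of $W$ through this point correspond to discs in
$X$ and $Y$. By uniqueness of lifts, $F$ maps their product isomorphically onto
$W$. It follows that the image of $F$ is open and closed, and that $F$ is a
covering of $\Sigma$.

Finally, let $F(p,q)=F(p',q')$. Then $g_X=F(\cdot,q')^{-1}\circ F(\cdot,q)$ is
an automorphism of $X$ over $\CC$ which sends $p$ to $p'$. In the same way we
get $g_Y$ sending $q$ to $q'$. The maps $F\circ(g_X\times g_Y)$ and $F$ agree
at $(p,q)$, hence everywhere. Thus the deck group $\Gamma$ is transitive on the
fibers of $F$ and consists of product maps. If $g_X$ has a fixed point, it is
the identity; then so is $g_Y$, because $F(p,\cdot)$ is injective. The same
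holds with $X$ and $Y$ interchanged, so both actions are free.
\end{proof}

The group $\Gamma$ cannot be omitted from (\ref{prod}). Direct substitution
shows that
\begin{equation}
u=g(y)\,x^{1/3}+\tfrac{5}{36}\,x^{-1} \label{ex}
\end{equation}
solves (\ref{cal}) for every function $g$. For $g=y^{-1/2}$, this is a
terminating case of the expansion given in \cite{Sak}. For $g=y^{1/3}$, each of
$X$, $Y$ and $\Sigma$ has three sheets, and $\Gamma=\mathbb{Z}_3$.

It was observed in \cite{Bog} that solitons break for all $x$ at once. Theorem
\ref{t1} shows that this is a property of all solutions and all singularities
other than poles: if the continuation along a path in $y$ fails at one point of
$X$, it fails at the same place for every point of $X$. The same holds with $x$
and $y$ interchanged. Let us now deduce the conjecture of \cite{Sak}.

\begin{corollary}
(a) Let $\rho$ be a real $C^1$ function near a point $P\in\CC^3$, with $\rho=0$
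and $\rho_x\rho_y\neq0$ at $P$. Every solution of (\ref{cal}) which is
meromorphic on the side $\rho>0$ near $P$ continues meromorphically to a
neighborhood of $P$.

(b) Let $S$ be an analytic hypersurface, possibly singular or reducible, in a
simply connected domain $\Omega\subset\CC^3$. Suppose that no irreducible
component of $S$ is everywhere characteristic. If a germ of a solution
continues meromorphically along all paths in $\Omega\setminus S$, then it is a
germ of a single-valued meromorphic function on $\Omega$.
\end{corollary}

\begin{proof}
(a) Take $P=0$. Then
$\rho(x,y,0)=\operatorname{Re}(\lambda x+\mu y)+o(|x|+|y|)$ with
$\lambda\mu\neq0$. For small $\eta>0$, put
\[
\Delta_x=\{|\lambda x-\tfrac12\eta|<\tfrac34\eta\} , \qquad
\Delta_y=\{|\mu y-\tfrac12\eta|<\tfrac34\eta\} .
\]
On the closures of $\Delta_x\times\{\eta/\mu\}$ and
$\{\eta/\lambda\}\times\Delta_y$, at $t=0$, we have
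$\rho\geq\frac34\eta-o(\eta)>0$. Hence a thin cross (\ref{cross}) lies in
$\rho>0$, whereas the corresponding polydisc contains $P$. Apply Lemma
\ref{l3}. The continuation agrees with $u$ on the side $\rho>0$ near $P$,
because the open segment from $(\eta/\lambda,\eta/\mu,0)$ to $P$ lies on this
side.

(b) The singular and the characteristic points of $S$ form an analytic set $S'$
of codimension at least two in $\Omega$. Call a polydisc $\Delta\subset\Omega$
good if every branch of $u$ at a point of $\Delta\setminus S$ continues to a
meromorphic function on $\Delta$. Polydiscs disjoint from $S$ are good.

Near a point of $S\setminus S'$, let $S$ be given by $\phi=0$ with
$\phi_x\phi_y\neq0$. Take the cross and the polydisc $\Delta$ of part (a) for
$\rho=\operatorname{Re}\phi$. The cross is star-shaped and avoids $S$, so every
branch is single-valued on it and continues to $\Delta$. Since
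$\Delta\setminus S$ is connected, $\Delta$ is good.

Thus good polydiscs cover $\Omega\setminus S'$, and $u$ continues along all
paths in this set. Since $S'$ has real codimension at least four,
$\Omega\setminus S'$ is simply connected. So $u$ is single-valued there, and
Levi's second theorem completes the proof.
\end{proof}

At characteristic hypersurfaces, any behavior is possible. Indeed, every
function of $y,t$ solves (\ref{cal}), and so does
$u=f(x-\xi(t))-\frac12\xi'(t)y$ for arbitrary $f$ and $\xi$.

Let us also see how Domrin's theorem \cite{Dom} for the KdV equation is
contained in Lemma \ref{l3}. A function $u=w(x+y,t)$ solves (\ref{cal}) exactly
when $v=w_z(z,t)$ solves $v_t+v_{zzz}-6vv_z=0$. If $w$ is meromorphic for
$|z|<R$, $t\in\Delta_t$, the lemma continues $u$ to $|x|<R$, $|y|<R$. The
identity $u_x=u_y$ persists, so $w$ continues to $|z|<2R$, and by iteration to
all $z$.

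\section{Solutions with Prescribed Domains of Existence \label{s3}}

Does the equation (\ref{cal}) restrict domains of existence in any other way?
One might expect, for instance, that the boundaries of $X$ and $Y$ must move in
time according to some law, as the breaking points of a soliton do. For simply
connected slices the answer is ``no''. Only pseudoconvexity remains, and this
is required of the domain of existence of any meromorphic function.

\begin{theorem}\label{t2}
(a) Let $\Omega\subset\CC^3$ be a domain whose non-empty sections
$\Omega_t=\{(x,y):(x,y,t)\in\Omega\}$ are connected and simply connected. Then
$\Omega$ is the domain of existence of a solution of (\ref{cal}) if and only if
$\Omega$ is pseudoconvex and every $\Omega_t$ is the product of a domain in the
$x$-plane and a domain in the $y$-plane.

(b) A simply connected Riemann domain over $\CC^2$ is a slice of a solution of
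(\ref{cal}) if and only if it is the product of Riemann domains over the
$x$-plane and the $y$-plane.
\end{theorem}

Both parts will follow from a superposition principle, which combines the
singularities of two arbitrary functions in one solution, with no cancellation.

\begin{theorem}\label{t3}
Let the functions $a(x,t)$ and $b(y,t)$ be holomorphic on their domains of
existence $A$ and $B$. Suppose that $t$ maps $A$ and $B$ onto the same plane
domain $\Theta$, with connected and simply connected fibers. Then
\begin{equation}
Z=\{(p,q)\in A\times B:\ t(p)=t(q)\} \label{Z}
\end{equation}
is the domain of existence of a solution of (\ref{cal}).
\end{theorem}

We need two more facts of complex analysis. Let $\omega\subset\CC$ be a disc,
and let $\Delta_0\subset\Delta$ be concentric polydiscs.
\begin{itemize}
\item[(R)] Let $f$ be meromorphic on $\omega\times\Delta_0$. Suppose that, for
every $c\in\omega$, the set $\{c\}\times\Delta_0$ is not contained in the polar
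set, and $f(c,\cdot)$ continues meromorphically to $\Delta$. Then $f$ continues
meromorphically to $\omega\times\Delta$. This is Rothstein's theorem
\cite{Rot}; see \cite[Theorem 4.1]{JP2}.
\item[(H)] Meromorphic functions continue to the envelope of holomorphy
\cite[Theorem 3.6.6]{JP1}. In particular, a function meromorphic on
$(\CC\times\Delta_0)\cup(\omega\times\Delta)$ continues to $\CC\times\Delta$,
which is the logarithmically convex hull of this complete Reinhardt domain.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t3}]
The set $Z$ is a Riemann domain over $\CC^3$; it is connected because $\Theta$
and the fibers of the open map $t$ are connected. We will construct a family of
solutions $u_c$, $c\in\CC$, such that $u_1$ carries the singularities of $a$
and $u_0$ carries those of $b$. Then we will show that a generic member of the
family carries both. Cover $\Theta$ by small discs $\Theta_j$ over which $A$
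has a section $x=\text{constant}$ and $B$ has a section $y=\text{constant}$.

First we construct $T$, for $U_0=U[ca]$. Over $\Theta_j$, solve the first
equation (\ref{TG}) along each fiber of $A$, with the value $I$ on the section.
The fibers are simply connected, so the solution $T_j$ is single-valued. It is
holomorphic in $(p,c,\alpha)$ for all $c$ and $\alpha$. The matrices
$T_j^{-1}T_k$ depend on $t,c,\alpha$ only and define an $SL_2(\CC)$-bundle over
the Stein manifold $\Theta\times\CC^2$. This manifold has the homotopy type of
a graph, so the bundle is topologically trivial. By Grauert's theorem
\cite{Gra}, it is holomorphically trivial: $T_j^{-1}T_k=C_jC_k^{-1}$. Then
$T=T_jC_j$ is defined on the whole of $A\times\CC^2$. Multiplying $T$ on the
right by a matrix depending on $t$ and $\alpha$, we arrange that
\begin{equation}
T|_{c=0}=\exp\left[x\begin{pmatrix}0&1\\ -\alpha&0\end{pmatrix}\right] .
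\label{T0}
\end{equation}

Next we construct $G$. We look for a function $h$, holomorphic near
$B\times\{\varepsilon=0\}$, such that $Dh=b$ and $h=0$ at $\varepsilon=0$. The
equation reads
\begin{equation}
h_y-\varepsilon h_t=-\varepsilon b . \label{h}
\end{equation}
Join a point $q$ over $\Theta_j$ to the section by a path in its fiber. For
small $\varepsilon$, the nearby path on a line
$t+\varepsilon y=\text{constant}$ stays in $B$. Integrating
$-\varepsilon b\,dy$ along it, we get a solution $h^{(j)}$ of (\ref{h}) which
is holomorphic near $(q,0)$. Its Taylor coefficients in $\varepsilon$ vanish on
the section and satisfy
\[
h_0=0 , \qquad (h_1)_y=-b , \qquad (h_{n+1})_y=(h_n)_t \quad (n\geq1) .
\]
They are single-valued because the fibers are simply connected. So the germ of
$h^{(j)}$ does not depend on the path.

The difference $h^{(j)}-h^{(k)}$ solves the homogeneous equation. Near $(q,0)$
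it therefore has the form $f_{jk}(t+\varepsilon y,\varepsilon)$. The germ
$f_{jk}$ depends on $t(q)$ only, since the fibers are connected. These germs
form a cocycle of the sheaf of holomorphic functions of two variables,
restricted to $\Theta\times\{0\}$. The first cohomology group of the restricted
sheaf is the direct limit of $H^1(N,\mathcal{O})$ over the neighborhoods $N$ of
$\Theta\times\{0\}$ in $\Theta\times\CC$ \cite[II.4.11]{God}. It vanishes,
because $\Theta\times\{0\}$ has a basis of Stein neighborhoods \cite{Siu2}.
Hence $f_{jk}=f_j-f_k$, and $h^{(j)}-f_j(t+\varepsilon y,\varepsilon)$ is a
global solution of (\ref{h}). Its value at $\varepsilon=0$ is a function
$f(t)$. Subtracting $f(t+\varepsilon y)$, we get the required $h$. Now
\begin{equation}
G=\begin{pmatrix}1&(1-c)h\\ 0&1\end{pmatrix} , \qquad
V_0=\begin{pmatrix}0&(1-c)b\\ 0&0\end{pmatrix} \label{G}
\end{equation}
satisfy the second equation (\ref{TG}).

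With these $T$ and $G$, the matrix (\ref{M}) is defined on $\CC\times Z$ for
large $\alpha$; the small shift of $t$ is made in the local coordinates of $A$.
We apply Lemma \ref{l1} at two special values of $c$.

At $c=1$ we have $G=I$. So $M$ is defined on $A\times\CC_y$, and it is
factorizable at $y=0$ with $M_-=I$. The resulting solution $u_1$ is meromorphic
on $A\times\CC_y$ and holomorphic near $y=0$, and
\begin{equation}
u_1|_{y=0}=a . \label{u1}
\end{equation}
At $c=0$, by (\ref{T0}), $M$ is defined on $\CC_x\times B$, and it is
factorizable at $x=0$ with $M_-=G$, so that $m_{12}=\frac14\partial_\varepsilon
h|_{\varepsilon=0}$ there. The resulting solution $u_0$ is meromorphic on
$\CC_x\times B$ and holomorphic near $x=0$, and
\begin{equation}
2\,\partial_yu_0|_{x=0}=b . \label{u0}
\end{equation}

The natural maps of $Z$ into $A\times\CC_y$ and $\CC_x\times B$ are open. Hence
$M$ is factorizable at some points of $\{1\}\times Z$ and of $\{0\}\times Z$,
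and $u_c=ca-2m_{12}$ is meromorphic on $\CC\times Z$. Call $c$ admissible if
$M$ is factorizable somewhere on $\{c\}\times Z$. The other values form a
closed discrete set, which contains neither $0$ nor $1$. For admissible $c$,
the function $u_c$ is a meromorphic solution on $Z$ by Lemma \ref{l2}.

Let us show that a generic $u_c$ cannot be continued. For a point of a Riemann
domain, let $d$ be the radius of the largest one-sheeted polydisc with equal
radii centered at this point. For $P=(p,q)\in Z$ we have
$d(P)\geq\min\{d(p),d(q)\}$. Fix $P$ with $d(P)<\infty$ and a number $R>d(P)$.
Let $\Delta$ be the polydisc of radius $R$ around the projection of $P$. Let
$\Delta_0$ be a small concentric polydisc, identified with a neighborhood of
$P$. Denote by $\mathcal{N}_n$ the set of admissible $c$ for which $u_c=f/g$ on
$\Delta_0$, where $f$ and $g$ are holomorphic on $\Delta$ and
\[
|f|\leq n , \quad |g|\leq n \quad\text{on }\Delta , \qquad
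\max_{\overline{\Delta}_0}|g|\geq1 .
\]
By Montel's theorem, $\mathcal{N}_n$ is closed in the set of admissible values.
A meromorphic function on a polydisc is a quotient of holomorphic ones. So, if
the germ of $u_c$ at $P$ continues to a polydisc of radius greater than $R$,
then $c$ lies in some $\mathcal{N}_n$.

Suppose that $\mathcal{N}_n$ contains a disc $\omega$. By (R), the family $u_c$
continues meromorphically to $\omega\times\Delta$, and then by (H) to
$\CC\times\Delta$. Since $c=1$ is admissible, $u_1$ continues to $\Delta$. But
$u_1$ is meromorphic for all $y$ when $(x,t)$ is near $p$. Applying (H) again,
now in the variable $y$, we continue $u_1$ to the product of $\CC_y$ and the
bidisc of radius $R$ in $x,t$. By (\ref{u1}), the germ of $a$ at $p$ continues
meromorphically to this bidisc, whence $R\leq d(p)$. In the same way, $c=0$ and
(\ref{u0}) give $R\leq d(q)$. This contradicts $R>d(P)$.

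Thus every $\mathcal{N}_n$ is nowhere dense. Let $P$ run over a countable dense
set $Z_0\subset Z$, and $R$ over the rational numbers greater than $d(P)$. We
conclude that, for all $c$ outside a set of the first category, no germ of
$u_c$ at a point $P\in Z_0$ continues to a polydisc of radius greater than
$d(P)$.

It remains to separate the sheets. The pairs of distinct points $P=(p,q)$ and
$P'=(p',q')$ of $Z$ with the same projection form a manifold with at most
countably many components. For a component $\Lambda$, the difference
$u_c(P)-u_c(P')$ is meromorphic on $\CC\times\Lambda$. Suppose that it vanishes
identically. Taking $c=1$ and continuing in $y$ to $y=0$, we find from
(\ref{u1}) that $a$ has the same germ at $p$ and $p'$, so $p=p'$. Taking $c=0$,
we find $q=q'$, a contradiction. Hence the difference vanishes on
$\{c\}\times\Lambda$ for at most countably many $c$. For all admissible $c$
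outside a countable set, $u_c$ therefore has distinct germs at distinct points
of $Z$.

By Baire's theorem, some admissible $c$ avoids both exceptional sets. For this
$c$, the manifold $Z$ is embedded as an open subset of the domain of existence
of $u_c$. Suppose that it has a boundary point there. As $P\in Z_0$ approaches
this point, the radius $d(P)$, computed in $Z$, tends to zero, while the germ
of $u_c$ at $P$ continues to a polydisc of a fixed radius. This has been
excluded. So $Z$ is the whole domain of existence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
A domain of existence coincides with its envelope of holomorphy by (H), so it
is pseudoconvex. The product conditions in (a) and (b) are necessary by Theorem
\ref{t1}.

For sufficiency, recall that every Stein Riemann domain is the domain of
existence, in our meromorphic sense, of a holomorphic function. Indeed, the
Cartan--Thullen construction \cite{Hor,JP1} gives a non-zero function with
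distinct germs on distinct sheets and with zeros of unbounded order near every
boundary point, and such zeros forbid meromorphic continuation.

In case (a), let $A$, $B$ and $\Theta$ be the projections of $\Omega$ to the
spaces of $(x,t)$, $(y,t)$ and $t$. The sections are products, so $\Omega$ has
the form (\ref{Z}), and the fibers of $A$ and $B$ are connected and simply
connected. Let $(x_0,y_0,t_0)\in\Omega$. For $t$ in a small disc around $t_0$,
we have $(x,t)\in A$ if and only if $(x,y_0,t)\in\Omega$. Hence the part of $A$
over this disc is pseudoconvex. Thus $A$ is a locally Stein open subset of the
Stein manifold $\CC\times\Theta$, and such a subset is Stein \cite{DG}. The
same holds for $B$. We can therefore choose $a$ and $b$ and apply Theorem
\ref{t3}.

In case (b), let the domain be $X\times Y$. The factors are simply connected
open Riemann surfaces, hence Stein. Theorem \ref{t3}, with $A=X\times\CC$ and
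$B=Y\times\CC$, gives a solution whose domain of existence is
$X\times Y\times\CC$.
\end{proof}

For example, the unit ball of $\CC^3$ is not the domain of existence of any
solution of (\ref{cal}). Applying Lemma \ref{l3} to thin crosses around the
lines $y=0$ and $x=0$ of each section, we continue every solution meromorphic
in the ball to the domain
\[
|x|^2+|t|^2<1 , \qquad |y|^2+|t|^2<1 .
\]
This domain is convex and its sections are bidiscs. By Theorem \ref{t2}, some
solution meromorphic in the ball can be continued no further.

\section{Conclusion \label{s4}}

We have obtained two complementary results on the singularities of solutions of
the Calogero equation.

First, every slice of every solution is covered by a product of two Riemann
surfaces. At a fixed time, any obstruction to meromorphic continuation
therefore extends along a whole horizontal or vertical leaf. The distinction
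between characteristic and non-characteristic hypersurfaces, which was drawn in
\cite{Sak} from formal expansions and soliton solutions, holds for all
solutions, and the equation has the Painlev\'{e} property in Ward's sense.

Second, for domains in $\CC^3$ with connected and simply connected time
sections, this product structure and pseudoconvexity are sufficient as well as
necessary. No stronger continuation theorem can hold for such domains. We have
not proved a converse for multiply connected slices, where the monodromy of the
linear problem enters, and we do not know which triples $(X,Y,\Gamma)$ occur in
(\ref{prod}) in general.

\end{document}
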